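\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CH}{C_{\mathtt{HAM}}}
\newcommand{\ii}{\mathrm i}

\title[A Short Proof for Hamiltonian Cycles in the Semi-Random Graph Process]{Hamiltonian Cycles in the Semi-Random Graph Process: A Short Proof That $1.81n$ Rounds Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the semi-random graph process, an algorithm receives a uniformly random vertex of an $n$-vertex graph and joins it to a vertex of its choice. Frieze, Gao, MacRury, Pra\l at and Sorkin proved that a Hamiltonian cycle can be built in $1.81696n$ rounds. Their proof relies on the numerical solution of about a hundred systems of differential equations.

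We give a short proof that $1.81n$ rounds suffice. It rests on one decreasing potential function, and every calculation can be checked by hand. We also shorten the proof of their lower bound, and in doing so raise it from $1.26575n$ to $1.3n$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \textit{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHKPSS}, builds a graph one edge at a time. Chance selects one end of each edge, and an online algorithm selects the other. With this much control, a Hamiltonian cycle can be built in a linear number of rounds. The best constant is unknown, and successive upper bounds on it have required long analyses and computer calculations. We show that a small change of strategy gives a slightly better bound with a much shorter proof.

\subsection{Definitions}

Let $G_0$ be the empty graph on $[n]=\{1,\dots,n\}$. In round $t\ge1$, a vertex $u_t$ is drawn uniformly at random from $[n]$, independently of the past; we say that this vertex is \textit{hit}. A \textit{strategy} sees $u_t$ and all earlier rounds, and picks $v_t\ne u_t$, possibly at random. The multigraph $G_t$ is $G_{t-1}$ together with the edge $u_tv_t$. To \textit{pass} is to pick $v_t$ arbitrarily and never use the resulting edge.

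For $0<q<1$, let $m_{\mathtt{HAM}}(q,n)$ be the least $t$ for which some strategy makes $G_t$ Hamiltonian with probability at least $q$, and put
\[
\CH=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{m_{\mathtt{HAM}}(q,n)}{n}.
\]
An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Main Results: Upper Bound}

The bound $\CH\le3$ was deduced in~\cite{BHKPSS} from the Hamiltonicity of the random $3$-out graph~\cite{BF}. It was lowered to $2.61135$ in~\cite{GKMP} (subject to a numerical optimization), to $2.01678$ in~\cite{GMP}, and to $1.85$ in~\cite{FS}. Frieze, Gao, MacRury, Pra\l at and Sorkin~\cite{FGMPS} then obtained $\CH\le1.81696$, which is still quoted as the best bound in~\cite{PS}. Their strategy begins with $100$ phases, the $j$th of which is described by $2j+4$ differential equations. A second algorithm with its own equations follows, and a clean-up algorithm absorbs the last $o(n)$ vertices. All of these equations are solved numerically.

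The following theorem implies their upper bound.

\begin{theorem}\label{thm:upper}
$\displaystyle \CH\le\frac{\pi}{4}+\frac56\ln\frac{26}{11}+\frac{10}{11}\ln\frac75=1.8081\ldots$
\end{theorem}

The proof needs no computer, no differential equation method and no clean-up algorithm. The only results it quotes are the inequalities of Azuma and Hoeffding, stated in Appendix~\ref{app}.

The basic moves come from earlier work. Gao, MacRury and Pra\l at~\cite{GMP} insert a vertex into a long path in two steps, aim the first step at a least loaded target, and close the Hamiltonian path as we do. Frieze and Sorkin~\cite{FS} insert two-vertex paths in the same way. They also discuss longer paths, and a weaker spacing rule for pending insertions, without analysing either. Our first stage resembles the first phase of the triangle-factor strategy of Parczyk and Schinzel~\cite{PS}, in which paths grow to three vertices. The main new ingredient is the potential function~\eqref{eq:W}.

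\subsection{Main Results: Lower Bound}

The time needed to reach minimum degree $2$ gives $\CH\ge\ln2+\ln(1+\ln2)>1.2197$~\cite{BHKPSS}. This was improved to $\CH\ge\beta\approx1.26575$ in~\cite{GMP,FGMPS}, by counting configurations whose edges cannot all lie on one cycle. We count the same configurations, but need only their expected number. This removes both the second moment calculations and the reduction to a restricted class of strategies.

\begin{theorem}\label{thm:lower}
$\CH\ge1.3$.
\end{theorem}

\subsection{Further Related Works}

MacRury and Surya~\cite{MS} proved that Hamiltonicity has a sharp threshold in this process. Strategies based on local exchanges have also been used for perfect matchings~\cite{GMPmatch} and triangle factors~\cite{PS}, and general spanning graphs of given maximum degree are treated in~\cite{BGHK,ACEKSS}.

To pass from the expected decrease of a potential to a running time, we use the rescaling known as \textit{variable drift} analysis. See~\cite{KUW} for an early form, \cite{Len} for a survey and~\cite{LW} for tail bounds. We prove the version that we need.

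\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Proof Overview}

The strategy has two stages. The first covers $[n]$ greedily by about $0.32n$ short paths. The second selects one of them, $P$, and absorbs the others into it. A path $Q$ is absorbed when one of its two ends is hit, or when a vertex of $P$ that has been \textit{marked} for $Q$ is hit. Hits on unmarked vertices of $P$ are used to create marks.

Absorbing a path destroys its marks, so the number of marks rises and falls. We avoid tracking this number by giving a path with $g$ marks the weight $1/(g+5)$. Both marking and absorbing then reduce the total weight. We bound the expected reduction from below in terms of the total weight alone. The bound stays valid until the last path is absorbed, and one integral gives the duration of the stage.

\subsection{A Greedy Algorithm}

In the first stage we maintain a spanning subgraph $F$ of $G_t$ whose components are paths, starting with no edges. If $u_t$ has degree at most $1$ in $F$, we join it to an isolated vertex $v_t\neq u_t$ of $F$ and add this edge to $F$. Otherwise we pass. The stage ends when $F$ has at most one isolated vertex. Put
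\[
\kappa=e^{-\pi/4}/\sqrt2=0.32239\ldots
\]

\begin{lemma}\label{lem:greedy}
A.a.s.\ the first stage lasts $(\pi/4+o(1))n$ rounds and ends with $(\kappa+o(1))n$ paths, each with at most $2+\ln n$ vertices.
\end{lemma}

\begin{proof}
Let $\tau$ be the length of the stage. After $t\le\tau$ rounds, let $A_t$ be the number of components of $F$, and let $B_t$ be the number of those that contain an edge. A hit on one of the $A_t-B_t$ isolated vertices lowers $A_t$ by one and raises $B_t$ by one. A hit on one of the $2B_t$ vertices of degree $1$ lowers $A_t$ by one and leaves $B_t$ unchanged. The expected changes in $A_t$ and $B_t$ are therefore $-(A_t+B_t)/n$ and $(A_t-B_t)/n$. In terms of the complex number $Y_t=A_t+\ii B_t$, this says that for $t<\tau$,
\[
\E[Y_{t+1}\mid\text{first $t$ rounds}]=\rho Y_t,\qquad\text{where }\rho=1+(\ii-1)/n.
\]
So $\rho^{-t}Y_t$, stopped at $\tau$, is a martingale. It starts at $n$, and its increments are $O(1)$ for $t\le n$. Apply Azuma's inequality to its real and imaginary parts, with a union bound over $t$. We find that a.a.s., for all $t\le\min\{\tau,n\}$,
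\[
Y_t=ne^{-s}(\cos s+\ii\sin s)+O(n^{2/3}),\qquad\text{where } s=t/n.
\]
Now $A_t-B_t$ is never negative, and it is at most $1$ when $t=\tau$. Since $\cos s-\sin s$ decreases strictly on $[0,1]$ and vanishes at $\pi/4$, we get $\tau=(\pi/4+o(1))n$ and $A_\tau=(\kappa+o(1))n$.

A path with at least one edge grows only when one of its two ends is hit, and then by one vertex. Once a given vertex has ceased to be isolated, its path therefore gains $\ell=\lceil\ln n\rceil$ further vertices by round $n$ with probability at most $\binom n\ell(2/n)^\ell\le 2^\ell/\ell!=o(1/n)$. A union bound over the vertices completes the proof.
\end{proof}

From now on we condition on an outcome of the first stage as in Lemma~\ref{lem:greedy}.

\subsection{A Marking Algorithm}

Let $P$ be a shortest path of $F$, and call the other paths \textit{waiting}. Each waiting path has two distinct ends, which we name its \textit{head} and its \textit{tail}.

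During the second stage, each vertex $x$ of $P$ carries at most one \textit{mark}. A mark on $x$ is a pair $(y,Q)$ such that $xy$ is an edge of $P$, $Q$ is a waiting path, and $y$ has been joined to the head of $Q$. We say that this mark \textit{uses} the edge $xy$ and \textit{belongs to} $Q$. Let $g(Q)$ be the number of marks belonging to $Q$. Initially there are no marks. When a vertex $u$ is hit, we act as follows.
\begin{enumerate}
\item[(a)] If $u$ is an end of a waiting path $Q$, join $u$ to the last vertex of $P$, and so append $Q$ to $P$.
\item[(b)] If $u$ carries a mark $(y,Q)$, join $u$ to the tail of $Q$. Replace the edge $yu$ of $P$ by the path that runs from $y$ through $Q$ to $u$.
\item[(c)] If $u$ is an unmarked vertex of $P$, choose $Q$ uniformly at random among the waiting paths with the fewest marks. Join $u$ to the head of $Q$, and put the mark $(u,Q)$ on each unmarked neighbour of $u$ on $P$.
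\item[(d)] Otherwise, pass.
\end{enumerate}
In cases (a) and (b), the path $Q$ is \textit{absorbed}: it is no longer waiting, and its marks are erased. The stage ends when no path is waiting, at which point $P$ is a Hamiltonian path.

A new mark uses an edge whose ends were both unmarked, so no two marks ever use the same edge. Hence an absorption leaves the marks of all other paths valid. Moreover, (c) adds at most two marks, and adds them to a path with the fewest. Thus, if $m$ is the current minimum of $g$, then
\begin{equation}\label{eq:balance}
m\le g(Q)\le m+2\qquad\text{for every waiting path $Q$.}
\end{equation}

Marks are created only on $P$, so we need to know that $P$ is long.

\begin{lemma}\label{lem:length}
A.a.s., throughout the second stage, the number $k$ of waiting paths satisfies
\begin{equation}\label{eq:length}
|E(P)|\ge n-3.15k-n^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
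The paths are absorbed in a uniformly random order. To see this, fix two waiting paths $Q,Q'$, and consider a run of the stage up to the round in which one of them is absorbed. Exchange their heads, their tails and their marks throughout this run. Hits on their interior vertices are passes, and ties in (c) are broken uniformly, so the result is a run of the same probability. It has the same earlier absorptions, and ends by absorbing the other path of the two. Hence, given the paths absorbed so far and their order, all remaining paths are equally likely to be next.

For each $k$, the last $k$ waiting paths are therefore a uniformly random $k$-subset of the initial ones. The initial ones have at most $2+\ln n$ vertices each, and at most $1/\kappa+o(1)<3.15$ vertices on average. By Hoeffding's inequality, the last $k$ contain more than $3.15k+n^{2/3}-1$ vertices with probability at most $\exp(-\Omega(n^{1/3}/\ln^2n))$. All other vertices lie on $P$, so a union bound over $k$ proves the lemma.
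\end{proof}

We measure progress by the potential
\begin{equation}\label{eq:W}
W=\sum_{Q\text{ waiting}}\frac1{g(Q)+5}.
\end{equation}
It never increases, it drops by less than $1$ in each round, and it reaches $0$ exactly when the stage ends. Its initial value $W_0$ is $(\kappa/5+o(1))n\le0.0645n$. For $w>0$, define
\[
h(w)=\begin{cases}
\frac3{32}\,(2.08z^2-1.2z^3),\quad\text{where }z=(32w)^{1/3},&\text{if }w\le\frac1{32},\\[4pt]
\frac2{35}+1.1w,&\text{if }w>\frac1{32}.
\end{cases}
\]
This function is positive and increasing: each piece is, and $h(1/32)=0.0825<\frac2{35}+\frac{1.1}{32}$.

\begin{lemma}[Drift of the Potential]\label{lem:drift}
Suppose that $W>0$ and that~\eqref{eq:length} holds at the start of a round. Given the history, the expected decrease of $W$ in that round is at least $(1-n^{-1/3})\,h(W/n)$.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\subsection{Proving Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:drift}}

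Rescale the potential by setting
\[
\Phi(W)=n\int_0^{W/n}\frac{dw}{h(w)}.
\]
Substitute $w=z^3/32$ in the first piece of $h$. Since $\frac2{35}+1.1\cdot0.0645<0.1281<\frac75\left(\frac2{35}+\frac{1.1}{32}\right)$, we obtain
\[
\frac{\Phi(W_0)}n\le\int_0^1\frac{dz}{2.08-1.2z}+\int_{1/32}^{0.0645}\frac{dw}{\frac2{35}+1.1w}
\le\frac56\ln\frac{26}{11}+\frac{10}{11}\ln\frac75=:c.
\]
Fix $\eps>0$ and let $T=\lceil(c+\eps)n\rceil$. We show that a.a.s.\ the second stage lasts at most $T$ rounds.

Number the rounds from the start of this stage. Let $\Delta_t$ be the decrease of $\Phi(W)$ in round $t$ if the hypotheses of Lemma~\ref{lem:drift} hold at the start of that round, and let $\Delta_t=1$ otherwise. As $h$ is increasing, a drop from $W$ to $W'$ lowers $\Phi$ by at least $(W-W')/h(W/n)$. So the lemma gives $\E[\Delta_t\mid\text{history}]\ge1-n^{-1/3}$. Also, $\Phi$ is increasing and concave with $\Phi(0)=0$, so $0\le\Delta_t\le\max\{1,\Phi(1)\}=O(n^{2/3})$. Put $\theta=n^{-3/4}$. Using $e^{-x}\le1-x+x^2$ for $x\ge0$, we get, uniformly over $t$ and the history,
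\[
\E[e^{-\theta\Delta_t}\mid\text{history}]\le1-\bigl(1-O(n^{-1/12})\bigr)\theta\le e^{-(1-o(1))\theta}.
\]
Markov's inequality now yields
\[
\Prob[\Delta_1+\dots+\Delta_T\le cn]\le\exp\bigl(\theta cn-(1-o(1))\theta T\bigr)=o(1).
\]
If the stage lasts more than $T$ rounds and~\eqref{eq:length} holds throughout, then $\Delta_1+\dots+\Delta_T\le\Phi(W_0)\le cn$. By Lemma~\ref{lem:length}, a.a.s.\ the stage therefore produces a Hamiltonian path $x_1x_2\cdots x_n$ within $T$ rounds.

To close the path, spend $N=\lceil n^{2/3}\rceil$ rounds joining each hit vertex other than $x_1$ to $x_1$. The expected number of repeated hits is $O(N^2/n)=o(N)$. So a.a.s.\ there are at least $N/2$ indices $2\le j\le n-1$ for which $x_{j+1}$ is adjacent to $x_1$. Wait until $x_j$ is hit for one of these indices, which takes $O(n^{1/3})$ rounds in expectation, and join it to $x_n$. This creates the Hamiltonian cycle $x_1\cdots x_jx_nx_{n-1}\cdots x_{j+1}x_1$.

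In total we have a.a.s.\ used at most $(\pi/4+c+\eps+o(1))n$ rounds. As $\eps$ was arbitrary, $\CH\le\pi/4+c$. \qed

\subsection{Proving Lemma~\ref{lem:drift}}

Let $D$ be the expected decrease of $W$, let $m$ be the minimum of $g$, and put
\[
w=\frac Wn,\qquad\gamma=\frac1{(m+5)(m+7)}.
\]
All sums below run over the waiting paths.

A path $Q$ is absorbed with probability $(g(Q)+2)/n$. Absorptions thus contribute to $D$ the amount
\begin{equation}\label{eq:absorb}
\frac1n\sum_Q\frac{g(Q)+2}{g(Q)+5}\ \ge\ (m+2)w.
\end{equation}

Next consider case (c). An edge of $P$ with both ends unmarked yields a new mark if either end is hit. There are at least $|E(P)|-2\sum_Qg(Q)$ such edges. By~\eqref{eq:length}, the expected number of new marks is at least
\[
2(1-n^{-1/3})-\frac2n\sum_Q\bigl(2g(Q)+3.15\bigr).
\]
Giving $j\le2$ new marks to a path with $m$ marks lowers $W$ by $\frac{j}{(m+5)(m+5+j)}\ge j\gamma$. Adding this contribution to the left side of~\eqref{eq:absorb}, we get
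\[
D\ge2\gamma(1-n^{-1/3})+\frac1n\sum_Q\frac{b(g(Q))}{g(Q)+5},
\qquad\text{where } b(g)=g+2-2\gamma(2g+3.15)(g+5).
\]
For $m\le g\le m+2$ we have
\[
b(g)-b(m)=(g-m)\bigl(1-\gamma(4g+4m+26.3)\bigr)\ge0,
\]
because $4g+4m+26.3\le8m+34.3<(m+5)(m+7)$. So~\eqref{eq:balance} gives
\begin{equation}\label{eq:line}
D\ge(1-n^{-1/3})\bigl(2\gamma+b(m)w\bigr),\qquad\text{where } b(m)=m-2+\frac{21.7}{m+7}>0.
\end{equation}
It remains to compare these bounds with $h(w)$.

\smallskip
\textit{Case 1: $w>1/32$.} If $m=0$, then $2\gamma+b(m)w=\frac2{35}+1.1w=h(w)$. If $m\ge1$, then~\eqref{eq:absorb} gives $D\ge3w\ge h(w)$, since $1.9/32>2/35$.

\smallskip
\textit{Case 2: $w\le1/32$.} By the AM--GM inequality, $\frac{m+7}4+\frac{21.7}{m+7}\ge\sqrt{21.7}>4.65$, and so $b(m)\ge\frac34(m+6)-3.6$. Also $\gamma\ge(m+6)^{-2}$. Applying AM--GM again, this time to three terms,
\[
2\gamma+b(m)w\ \ge\ \frac2{(m+6)^2}+\frac38(m+6)w+\frac38(m+6)w-3.6w\ \ge\ 3\left(\frac{9w^2}{32}\right)^{1/3}-3.6w.
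\]
With $w=z^3/32$, the right side equals $\frac3{32}(9^{1/3}z^2-1.2z^3)$. This is at least $h(w)$, since $2.08^3<9$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Let $s=1.3$, and run an arbitrary strategy for $T=\lfloor sn\rfloor$ rounds. We identify each edge of $G_T$ with the round in which it was added. Let $Z_x$ be the number of hits on the vertex $x$. Call round $i$ a \textit{conflict} if $Z_{u_i}\le2$ and $v_i$ is hit at least twice after round $i$. Let $N_1$ be the number of conflicts, and let $N_2$ be the number of ordered pairs $(i,j)$ of conflicts with $v_i=u_j$. Put
\[
X=\sum_{x\in[n]}\min\{Z_x,2\}-N_1+N_2.
\]
The next claim is the counting inequality of~\cite[Section~3]{FGMPS}, with a shorter proof.

\begin{claim}\label{claim}
Every subgraph $H$ of $G_T$ with maximum degree at most $2$ has at most $X$ edges.
\end{claim}

\begin{proof}
For each vertex $x$, let $d_x=\min\{Z_x,2\}-|\{t\in E(H):u_t=x\}|\ge0$. Let $a_x$ count the conflicts $i\in E(H)$ with $v_i=x$, and let $b_x$ count the conflicts $j\notin E(H)$ with $u_j=x$. If $a_x>0$, then $Z_x\ge2$, and the degree bound at $x$ gives $d_x\ge a_x$. If $b_x>0$, then $Z_x\le2$, so $d_x$ counts all rounds $j\notin E(H)$ with $u_j=x$, and $d_x\ge b_x$. Thus $d_x\ge\max\{a_x,b_x\}\ge a_x+b_x-a_xb_x$. Summing over $x$ gives $\sum_x\min\{Z_x,2\}-|E(H)|\ge N_1-N_2$.
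\end{proof}

We now estimate $\E X$. Unlike the calculation in~\cite{FGMPS}, ours does not ask that the two later hits on $v_i$ be its first two hits. This accounts for the larger constant.

\begin{lemma}\label{lem:mean}
For all sufficiently large $n$ and every strategy, $\E X\le0.994n$.
\end{lemma}

\begin{proof}
Write $r_i=(T-i)/n$. Condition on the first $i$ rounds, and take at most three distinct vertices determined by them. Up to an error of $o(1)$ in total variation, the numbers of later hits on these vertices are independent Poisson variables with mean $r_i$. This error, like all those below, is uniform over rounds, histories and strategies.

A Poisson variable with mean $r$ is at least $2$ with probability $\varphi(r)=1-(1+r)e^{-r}$. Define
\[
p=(1+s)e^{-s},\qquad I(r)=\int_0^r\varphi=r-2+(r+2)e^{-r},\qquad J=\int_0^sI=\frac{s^2}2-2s+3-(s+3)e^{-s}.
\]
First, $\E\min\{Z_x,2\}=2-(s+2)e^{-s}+o(1)=s-I(s)+o(1)$. Second, $\Prob[Z_{u_i}\le2]=p+o(1)$, whatever the strategy. Since $v_i\ne u_i$, conditioning on the first $i$ rounds shows that round $i$ is a conflict with probability $p\,\varphi(r_i)+o(1)$. Hence $\E N_1=(pI(s)+o(1))n$.

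Now suppose that $(i,j)$ is counted by $N_2$. Then $v_i=u_j$ is hit exactly twice, both times after round $i$, so $j>i$. Also $v_j\ne u_i$, as otherwise $Z_{u_i}\ge3$. Fix $i<j$, and let $\mathcal E$ be the event that $Z_{u_i}\le2$, that $u_j=v_i$, and that $v_i$ is hit in exactly one other round after $i$. Conditioning on the first $i$ rounds gives $\Prob[\mathcal E]=(p\,r_ie^{-r_i}+o(1))/n$.

Next condition on an outcome of the first $j$ rounds in which $u_j=v_i$ and $v_j\ne u_i$. Such outcomes have total probability at most $1/n$. The event $\mathcal E$ now depends only on the numbers of later hits on $u_i$ and $v_i$, while $v_j$ is a third vertex. It follows that $(i,j)$ is counted by $N_2$ with probability at most $\Prob[\mathcal E]\,\varphi(r_j)+o(1/n)$. Summing over $i<j$ and using $re^{-r}\le1/e$, we get
\[
\frac{\E N_2}n\le p\int_0^sre^{-r}I(r)\,dr+o(1)\le\frac{pJ}e+o(1).
\]
Finally, $0.2725<e^{-1.3}<0.2726$ gives $p>0.626$, $I(s)>0.199$ and $J/e<0.027$. Therefore
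\[
\frac{\E X}n\le s-I(s)-p\left(I(s)-\frac Je\right)+o(1)\le1.101-0.626\cdot0.172+o(1)<0.994.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Claim~\ref{claim}, we always have $X\ge0$, and $X\ge n$ if $G_T$ is Hamiltonian. By Lemma~\ref{lem:mean} and Markov's inequality, for large $n$ no strategy makes $G_T$ Hamiltonian with probability above $0.994$. So $m_{\mathtt{HAM}}(q,n)>T$ for all $q>0.994$, and $\CH\ge1.3$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that $1.3\le\CH<1.81$, and the exact value remains open. Our strategy was chosen to keep the proof short. It creates no marks during the first stage, and it ignores hits on the interior vertices of waiting paths. It would be interesting to know how much these rounds can save, and whether one potential can still account for them. One may also ask whether a potential like~\eqref{eq:W} can replace the numerical calculations for perfect matchings~\cite{GMPmatch} and triangle factors~\cite{PS}.

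\appendix

\section{Concentration Inequalities}\label{app}

The first inequality is used in Lemma~\ref{lem:greedy}, and the second in Lemma~\ref{lem:length}.

\begin{theorem}[Azuma~\cite{Azu}]
Let $M_0,\dots,M_t$ be a real martingale with $|M_j-M_{j-1}|\le L$ for all $j$. Then for every $a>0$,
\[
\Prob[\,|M_t-M_0|\ge a\,]\le2\exp\left(-\frac{a^2}{2tL^2}\right).
\]
\end{theorem}

\begin{theorem}[{Hoeffding~\cite[Theorems 2 and 4]{Hoe}}]
Let $S$ be the sum of $k\ge1$ entries sampled uniformly without replacement from a finite list of numbers in $[0,L]$ with mean $\mu$. Then for every $a>0$,
\[
\Prob[S\ge k\mu+a]\le\exp\left(-\frac{2a^2}{kL^2}\right).
\]
\end{theorem}

\end{document}
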